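\documentclass[prl,twocolumn,english]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}

\begin{document}

\title{Two-dimensional Fermi liquid: third-order self-energy and a photoemission edge that survives the trap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate in closed form the quasiparticle weight, the effective mass, and the energy and width of the band bottom of a two-dimensional Fermi gas to third order in $1/\ln(k_Fa_{2D})$. The ladder approximation gives the wrong sign for two of these third-order coefficients. To second order, the whole occupied band is an exact parabola. We also show that the photoemission spectrum of a trapped Fermi liquid has a sharp edge at any coupling strength. Its position, width and height determine the chemical potential, the Landau parameter $F_0$, the effective mass and the quasiparticle weight of the uniform system, despite the average over the trap and over many layers.
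\end{abstract}

\maketitle

An atomic Fermi gas is one of the few Fermi liquids \cite{Landau} whose Hamiltonian is known accurately. In two dimensions the interaction is fixed by one length, $a_{2D}$, and the properties of the quasiparticles are universal functions of $k_Fa_{2D}$. These properties are contained in the self-energy, which momentum-resolved radiofrequency (r.f.) spectroscopy can probe \cite{Dao2007,Stewart2008}. The gas therefore offers a test of many-body theory without adjustable parameters.

Fr\"ohlich \emph{et al.} \cite{Frohlich} made such a test for attractive interactions. They fitted the dispersion of the spectral peak with an intercept $E_0$ and a mass parameter, measured the contact, and compared with a numerical ladder calculation. Two difficulties remained. The ladder approximation is complete only to second order in the coupling. Moreover, the fitted mass was dominated by the variation of the Hartree shift across the cloud, and the authors concluded that removing this effect requires a non-harmonic potential.

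Both questions have received attention. The effective mass is known to second order \cite{Engelbrecht}, as is the quasiparticle weight, whose coefficient was found by numerical integration \cite{CM}. The ground-state energy has been carried to third order \cite{Kaiser2014,Beane}, and so has the isotropic Landau parameter for parallel spins \cite{Kane}. Single-particle potentials from ladder and ring diagrams were studied in three dimensions in Ref.~\cite{Kaiser2013}. Trap-averaged spectra have been analyzed in Refs.~\cite{Dao2009,Berthod}, and inhomogeneity has been avoided by probing only the center of the cloud \cite{Sagi} or by using box potentials \cite{Hueck}.

Here we obtain the self-energy at the Fermi surface and at the bottom of the band with all third-order diagrams included. We then show how the Fermi-surface parameters can be read from the spectrum of a harmonically trapped stack of gases. The first result concerns the coefficients of the normal-state perturbation series. The second is nonperturbative, and assumes Fermi liquid behavior and the local density approximation. The derivations are given in the Supplementary Material.

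We consider a balanced two-component gas with zero-range interactions and two-body binding energy $1/ma_{2D}^2$, setting $\hbar=k_B=1$. The expansion parameter is
\begin{equation}
\alpha=\frac{mg}{2\pi}=-\frac{1}{\ln(k_Fa_{2D})},
\end{equation}
which is negative for attraction. We write $E_F=T_F=k_F^2/2m$ and $\ell=\ln2$. Up to terms of order $\alpha^4$, the quasiparticle weight, the effective mass and the spin-symmetric Landau parameter are
\begin{align}
Z&=1-\ell\alpha^2+\Big(\frac{\pi^2}{12}+2-4\ell\Big)\alpha^3,\label{Z}\\
\frac{m^*}{m}&=1+\frac{\alpha^2}{2}+\Big(\ell-\frac12\Big)\alpha^3,\label{mass}\\
F_0&=\alpha+(2-\ell)\alpha^2+\Big(\frac{\pi^2}{12}+\ell^2-\frac12\Big)\alpha^3.\label{F0}
\end{align}
To the same order, the pole at $k=0$ lies at $E_0-i\Gamma_0$, with
\begin{align}
\frac{E_0}{E_F}&=\alpha+\Big(\frac32-\ell\Big)\alpha^2\nonumber\\
&\quad+\Big(\ell^2+7\ell-\frac{11}{2}+\pi-\frac{\pi^2}{4}\Big)\alpha^3,\label{E0}\\
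\frac{\Gamma_0}{E_F}&=\Big(2-\frac\pi2\Big)\alpha^2+\Big[(\pi-2)\ell+\frac\pi2-2\Big]\alpha^3.\label{G0}
\end{align}
For every $0\le k\le k_F$, the real part of the quasiparticle energy is
\begin{equation}
E(k)=E_0+\Big(1-\frac{\alpha^2}{2}\Big)\frac{k^2}{2m}+O(\alpha^3).\label{parabola}
\end{equation}
The parabolic form used as a fit in Ref.~\cite{Frohlich} is thus exact to second order in the uniform gas at $T=0$. We have not found Eq.~(\ref{parabola}), or the third-order terms of Eqs.~(\ref{Z})--(\ref{G0}), in the literature.

The particle-hole diagram omitted by the ladder approximation changes the third order qualitatively. The $\alpha^3$ coefficients of $Z$, $m^*/m$ and $\Gamma_0/E_F$ are $0.050$, $0.193$ and $0.362$. The ladder diagrams alone give $0.822$, $-0.421$ and $-0.496$. At $\alpha=-0.35$, a coupling studied in Ref.~\cite{Frohlich}, the truncated series give $Z=0.913$, $m^*/m=1.053$ and $F_0=-0.22$, whereas the third-order ladder values are $Z=0.880$ and $m^*/m=1.079$.

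The peak of a trapped spectrum measures something else. At first order and $T=0$, the shifts at momentum $k$ in one harmonic layer are spread uniformly between $\alpha k^2/2m$ and $\alpha E_F$, with $E_F$ taken at the center. Their midpoint disperses with an apparent mass $m/(1+\alpha/2)\approx1.2\,m$, although the true mass is unchanged at this order.

To recover the true parameters, we look at the edge of this distribution. In the local density approximation, and without final-state interactions, the signal is \cite{Dao2009}
\begin{equation}
I(k,\omega)=\int d\mu\,W(\mu)\,A(k,\omega;\mu)\,f(\omega-\mu).\label{LDA}
\end{equation}
Here $A=-\Imag G/\pi$ is the spectral function of the uniform gas, $f$ is the Fermi function, and $\omega-k^2/2m$ is the measured r.f. shift. The weight $W(\mu)d\mu$ is the total area in which the local chemical potential lies within $d\mu$ of $\mu$. For radial frequency $\omega_r$, $W$ equals $2\pi/m\omega_r^2$ times the number of layers whose central chemical potential exceeds $\mu$.

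Let $\mu_k$ be the chemical potential of the uniform gas whose Fermi momentum equals the observed momentum $k$. If that gas is a Fermi liquid with $F_0\neq0$, then for $T\ll T_F$ and $\omega-\mu_k$ of order $T$,
\begin{equation}
I(k,\omega)\simeq B(k)+W(\mu_k)\,\frac{Z(1+F_0)/|F_0|}{1+e^{-(\omega-\mu_k)/F_0T}}.\label{edge}
\end{equation}
The background $B$ is independent of $\omega$ on this scale, and $Z$ and $F_0$ are evaluated at $k_F=k$.

The edge arises because each $k$ selects the ring of the cloud in which it is the local Fermi momentum. Quasiparticles in that ring are long-lived, and their occupation drops abruptly across it. The ring has the same density in every layer that contains it, so adding layers raises the edge without moving or broadening it. The strongly paired low-density wings of an attractive gas have $\mu<\mu_k$ and are removed by the Fermi factor. The use of a trap to scan $\mu$ is familiar from thermodynamic measurements \cite{HoZhou}. Equation~(\ref{edge}) extends it to quasiparticle properties without requiring spatial resolution.

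At known $T$, the width and direction of the step give $F_0$. Its position gives $\mu_k$, and the compressibility relation then gives
\begin{equation}
m^*=\frac{(1+F_0)\,k}{d\mu_k/dk}.\label{extract}
\end{equation}
Its height gives $Z$, since $W$ is fixed by the trap and the layer populations. Varying $k$ within one spectrum scans the coupling $\ln(ka_{2D})$.

For attractive interactions, Eq.~(\ref{edge}) applies in the window $T_c\ll T\ll T_F$, which widens exponentially at weak coupling. The intrinsic linewidth, of order $\alpha^2T^2\ln(T_F/T)/T_F$, is then small compared with $|F_0|T$. The r.f. pulse must resolve $|F_0|T$, and the trap must change the momentum of the transferred atoms by much less than $T/v_F$, where $v_F=k_F/m^*$. A sufficiently weak trap satisfies both conditions. The data of Ref.~\cite{Frohlich}, at $T/T_F\geq0.27$, are not in this asymptotic regime, and we do not attempt a fit.

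Finally, both results bear on the contact. Its density is $C=2\pi m\,\partial\mathcal F/\partial\ln a_{2D}$ at fixed $n=k_F^2/2\pi$ and $T$, where $\mathcal F$ is the free-energy density \cite{Tan,Werner}. At $T=0$, dimensional analysis turns this into $C=4\pi m(n\mu-2\mathcal F)$. The edge position therefore gives
\begin{equation}
\frac{dC}{dk}=2mk\Big(k\frac{d\mu_k}{dk}-2\mu_k\Big),
\end{equation}
without use of the high-frequency tail. The leading thermal term of $\mathcal F$ is $-\pi m^*T^2/6$, and $\partial\alpha/\partial\ln a_{2D}=\alpha^2$. Equation~(\ref{mass}) then fixes the $T^2$ term of the contact through fourth order:
\begin{equation}
\frac{\delta C}{k_F^4}=-\frac{\pi^2}{12}\Big(\frac{T}{T_F}\Big)^2\Big[\alpha^3+3\Big(\ell-\frac12\Big)\alpha^4\Big].
\end{equation}
This term is positive for weak attraction. The contact of the uniform normal gas thus initially grows with temperature, contrary to the general expectation stated in Ref.~\cite{Frohlich} and in line with the virial results of Ref.~\cite{Ngam}.

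These results show that the Hartree broadening need not be removed in order to measure a Fermi liquid. The spectrum of a harmonically trapped gas already contains $\mu$, $F_0$, $m^*$ and $Z$ separately, and each now has a parameter-free prediction through third order. The third-order dispersion between $k=0$ and $k_F$, and the effect of final-state interactions on the edge, remain to be evaluated.

\section*{Supplementary Material}

\subsection*{Trap average}

Fix $k$, and set $x=\mu-\mu_k$, $y=\omega-\mu_k$ and $\delta=|x|+|y|+T$. We make three assumptions.

(i) For some fixed $s$, the full Green function has the Fermi liquid form
\begin{equation*}
G^{-1}=\frac{\omega-\mu-v_F[k-k_F(\mu)]}{Z}+O(\delta^2|\ln\delta|^s),
\end{equation*}
with parameters that are smooth in $\mu$. We use this only at complex frequency, or at real frequency away from the mass shell, where perturbation theory is singular \cite{CMGG}.

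(ii) For each $x_0>0$, the regions with $|x|>x_0$, whose Fermi momentum differs from $k$, give a contribution to Eq.~(\ref{LDA}) that is continuous at $y=T=0$.

(iii) $W$ is continuous at $\mu_k$.

The compressibility relation $d\mu/dk_F=v_F(1+F_0)$ turns (i) into
\begin{equation}
G^{-1}=\frac{y-bx}{Z}+O(\delta^2|\ln\delta|^s),\quad b=\frac{F_0}{1+F_0}.
\end{equation}
Put $y=TY$ and integrate $I$ against a continuous function $\phi(Y)$ of compact support. We split the $\mu$ integral into three ranges, with $M$ large and $x_0$ small.

For $x=TX$ with $|X|\le M$, we have $TG\to Z/(Y-bX)$ for $\Imag Y>0$ as $T\to0$. Now $TG$ is the Stieltjes transform of the positive measure $TA\,dY$, which has unit mass. Hence $TA\to Z\delta(Y-bX)$ on such test functions. By dominated convergence in $X$, this range gives
\begin{equation*}
WZ\!\int\!\frac{\phi(bX)\,dX}{1+e^{(b-1)X}}=\frac{WZ}{|b|}\int\!\frac{\phi(Y)\,dY}{1+e^{-Y/F_0}} .
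\end{equation*}

For $MT<|x|<x_0$, we have $|G^{-1}|\ge|bx|/2Z$. Thus $A=\Imag G^{-1}/\pi|G^{-1}|^2=O(|\ln|x||^s)$, and this range gives $O(x_0|\ln x_0|^s)$ uniformly in $T$.

By (ii), the remaining range gives a constant times $\int\phi$. The preceding bound shows that this constant has a limit $B$ as $x_0\to0$. This proves Eq.~(\ref{edge}) as a limit $T\to0$, for any fixed resolution in units of $T$.

\subsection*{Diagrams}

From now on $m=k_F=1$, $T=0$, $\xi_k=(k^2-1)/2$, $G_0(K)=1/(i\omega-\xi_k)$, and $\int_P=\int d^2P\,d\nu/(2\pi)^3$. We expand at fixed $k_F$. By Luttinger's theorem \cite{Luttinger} the Hartree term contains the free density, and constant insertions cancel against the shift of $\mu$. Other insertions first appear at fourth order.

A contact interaction has one second-order skeleton diagram. It has two at third order, the particle-particle and particle-hole ladders, because the chain of equal-spin bubbles contributes only at even orders. Therefore
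\begin{equation}
\Sigma(K)=2\pi\!\int_P t\,G_0(P-K)+2\pi\!\int_Q u\,G_0(K+Q),\label{Sigma}
\end{equation}
with
\begin{equation*}
t=\alpha+\alpha^2L+\alpha^3L^2,\qquad u=\alpha^3(1-\tau)^2 .
\end{equation*}
Here $2\pi/(\alpha^{-1}-L)$ is the in-medium $T$ matrix and $(1-\tau)/2\pi$ is the Lindhard function. The second-order diagram can also be written with $u=\alpha^2(1-\tau)$, up to a constant.

Let $\Sigma_F$, $\Sigma_k$ and $\Sigma_\omega$ be the value of $\Sigma$ and its derivatives with respect to $k$ and $i\omega$ at $k=1$, $\omega=0$. Up to $O(\alpha^4)$,
\begin{equation}
\mu=\tfrac12+\Sigma_F,\quad Z=1+\Sigma_\omega,\quad\frac1{m^*}=1+\Sigma_k+\Sigma_\omega,\label{defs}
\end{equation}
and the pole at $k=0$ lies at $\Sigma(0,\xi_0+i0)$.

In both channels we denote the bosonic momentum by $2p$ and its frequency by $\Omega=i\nu$. At $k=1$, the angular average of $G_0$ and its derivatives are
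\begin{gather}
\bar G=-\frac1R,\qquad R=\sqrt{(2p^2-\Omega)^2-4p^2},\nonumber\\
\partial_\Omega\bar G=-\frac{2p^2-\Omega}{R^3},\qquad\partial_k\bar G=-\frac{2p^2+\Omega}{R^3},\label{Gbar}
\end{gather}
with $R\simeq2p^2-\Omega$ at large $|\Omega|$. The singularities at $\Omega=0$, $p=0,1$ are integrable.

\subsection*{Particle-particle channel}

With $z=\Omega+1-p^2$, the vacuum and Pauli-blocking parts of the pair bubble give
\begin{align*}
L&=\frac12\ln(-z)+\int_0^1\!\frac{dx}{\sqrt{(x+p^2-z)^2-4xp^2}}\\
&=\ln\frac{R-\Omega}{2\sqrt{-z}} .
\end{align*}
In particular $L=\ln p$ at $\Omega=0$. Introduce $\lambda$, with $|\lambda|>p$, through $\Omega=2p^2-\lambda-p^2/\lambda$. Then
\begin{equation}
R=\lambda-\frac{p^2}{\lambda},\quad d\Omega=-R\frac{d\lambda}{\lambda},\quad e^{2L}=\frac{\lambda(\lambda-p^2)}{\lambda-1}.\label{lambda}
\end{equation}

Each integrand $H$ below is analytic off the real $\Omega$ axis and obeys $H(\bar\Omega)=\overline{H(\Omega)}$. Hence
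\begin{equation*}
\int_PH=-\frac1{\pi^2}\int_0^\infty dp^2\,\Imag\int_0^{-i\infty}H\,d\Omega .
\end{equation*}
With the usual convergence factor, the path can be turned to end at $\Omega=-\infty$, that is at $\lambda=+\infty$.

For $p>1$ the path can be taken along real $\lambda>p^2$, where $H$ is real, and it contributes nothing. For $p<1$ it starts at $\lambda=p^2+ip\sqrt{1-p^2}$. We follow the circle $|\lambda-1|^2=1-p^2$ clockwise to the real axis, after which $H$ is again real. On this arc $\lambda-p^2=\bar\lambda(\lambda-1)$, so $L$ is real. With $\lambda=re^{i\beta}$,
\begin{gather*}
L=\ln r,\qquad p^2=2r\cos\beta-r^2,\\
R=2\cos\beta\,(r-e^{-i\beta}).
\end{gather*}
The arcs fill the crescent $\mathcal D$ given by $0<\beta<\pi/2$ and $\cos\beta<r<2\cos\beta$. Using $dp^2\,d\arg(\lambda-1)=2d^2\lambda$, we obtain
\begin{equation}
\int_PH=-\frac{2}{\pi^2}\int_{\mathcal D}d^2\lambda\,\Real\Big[HR\Big(1-\frac1\lambda\Big)\Big].\label{master}
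\end{equation}
This holds for any polynomial $t(L)$, and so at every order of the ladder.

Taking $H=-2\pi t/R$ and $r=y\cos\beta$ gives
\begin{equation}
\Sigma_F=\frac4\pi\int_0^{\pi/2}\!\!d\beta\cos^2\!\beta\int_1^2\!dy\,(y-1)\,t\big(\ln(y\cos\beta)\big).\label{ppF}
\end{equation}

For $\Sigma_\omega$ we shift the external frequency into $t$, so that $H=-2\pi t'\partial_\Omega L/R$. On $\mathcal D$ one has $\partial_\lambda L=i\sin\beta/[r(\lambda-1)]$, and Eq.~(\ref{master}) gives
\begin{align}
\Sigma_\omega&=-\frac2\pi\int_{\mathcal D}dr\,d\beta\,\frac{t'(\ln r)\sin^2\beta}{|\lambda-1|^2\cos\beta}\nonumber\\
&=-\frac2\pi\int_0^{\pi/2}\!\!d\gamma\cot\gamma\int_0^\gamma\!d\psi\;t'\Big(\ln\frac{\sin(\gamma+\psi)}{\cos\psi}\Big),\label{ppZ}
\end{align}
where $\gamma=\pi/2-\beta$ and $r=\cos\beta+\sin\beta\tan\psi$.

For $\Sigma_k+\Sigma_\omega$ we instead integrate the frequency derivative by parts. The jump of $G_0$ at $\nu=0$ gives the Fermi-surface average of $t(\ln p)$, with $p=\cos\beta$. By Eq.~(\ref{Gbar}), the rest has $H=-4\pi t\,\Omega/R^3$. Since $\Real[\Omega\lambda/(\lambda-1)]=2r(\cos\beta-r)$ on $\mathcal D$,
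\begin{align}
\Sigma_k+\Sigma_\omega=\frac2\pi&\int_0^{\pi/2}\!d\beta\,\Big[t(\ln\cos\beta)\nonumber\\
&-2\int_1^2\!dy\,(y-1)\,t\big(\ln(y\cos\beta)\big)\Big].\label{ppM}
\end{align}

To evaluate these, note that $\int_1^2(y-1)\ln^jy\,dy$ equals $\frac12$, $\frac14$ and $2\ell-\frac54$ for $j=0,1,2$. The mean of $\ln\cos\beta$ is $-\ell$. With weight $\cos^2\beta$, its first two moments are $\frac12-\ell$ and $\frac{\pi^2}{12}-\frac12-\ell+\ell^2$. For $t=L^2$, the inner integral in Eq.~(\ref{ppZ}) is
\begin{equation*}
2\int_0^\gamma\ln(2\sin2\psi)\,d\psi=-\frac12\sum_{n\ge1}\frac{\sin4n\gamma}{n^2},
\end{equation*}
and $\int_0^{\pi/2}\cot\gamma\,\sin4n\gamma\,d\gamma=\pi/2$. The results are the first two rows of Table~\ref{tab}.

\begin{table}[b]
\caption{\label{tab}Coefficients of the self-energy at the Fermi surface, for $m=k_F=1$.}
\begin{ruledtabular}
\begin{tabular}{lccc}
 & $\Sigma_F$ & $\Sigma_\omega$ & $\Sigma_k+\Sigma_\omega$\\ \hline
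$\alpha^2$ & $\frac12(1-\ell)$ & $-\ell$ & $-\frac12$\\[2pt]
$\alpha^3$, pp & $\frac{\pi^2}{24}+\frac{\ell^2}{2}+\ell-\frac54$ & $\frac{\pi^2}{12}$ & $\frac52-3\ell$\\[2pt]
$\alpha^3$, ph & $\frac12-\ell$ & $2-4\ell$ & $2\ell-2$
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection*{Particle-hole channel}

Closed evaluations of two-dimensional ring energies go back to Ref.~\cite{Kaiser2014}. With $w_\pm=p\pm\Omega/2p$, the Lindhard function corresponds to
\begin{equation}
\tau=\frac{\sqrt{w_+^2-1}+\sqrt{w_-^2-1}}{2p}.\label{tau}
\end{equation}
For imaginary $\Omega$, set $w_-=\cosh\zeta$ and $\zeta=\eta+i\varphi$. Then $p=\cosh\eta\cos\varphi$, $R=2p\sinh\zeta$, $\tau=\tanh\eta$, and
\begin{equation*}
\int_Q=\frac2{\pi^2}\int_0^\infty\!d\eta\int_{-\pi/2}^{\pi/2}\!d\varphi\;p^2|\sinh\zeta|^2 .
\end{equation*}

Continuing to the mass shell for $k<1$ produces a line integral and a residue term \cite{Quinn}:
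\begin{gather}
\Sigma(k,\xi_k+i0)=\Lambda(k)+\int_{k<k'<1}\frac{d^2k'}{2\pi}\,u(\tau),\label{onshell}\\
\Lambda(k)=-\frac2\pi\int d\eta\,d\varphi\,\frac{u\,p\,|\sinh\zeta|^2}{\sqrt{\cosh^2\zeta-k^2}} .\nonumber
\end{gather}
In the residue term, $\tau$ is taken at $\bm q=\bm k'-\bm k$ and $\Omega=\xi_{k'}-\xi_k-i0$.

The factor $p|\sinh\zeta|^2=p(\cosh^2\eta-\cos^2\varphi)$ contains only the harmonics $e^{\pm i\varphi}$ and $e^{\pm3i\varphi}$. Only the two displayed terms of the convergent series
\begin{equation*}
(\cosh^2\zeta-k^2)^{-1/2}=2e^{-\zeta}+2(2k^2-1)e^{-3\zeta}+\dots
\end{equation*}
therefore survive the $\varphi$ integration, and
\begin{equation}
\Lambda(k)=-\int_0^1\!d\tau\,u(\tau)\Big[\frac{\tau}{(1-\tau^2)^2}+\frac{1-k^2}{(1+\tau)^3}\Big].\label{line}
\end{equation}

In the residue term, $w_+=\bm k'\cdot\hat{\bm q}$ and $w_-=-\bm k\cdot\hat{\bm q}$ both have modulus below one, so $\tau$ is purely imaginary. For $u=1-\tau$, the real part of this term is thus $(1-k^2)/2$. Equation~(\ref{line}) adds $-(1-k^2)/4$ and a constant, which is fixed by $\Sigma_F$ in Table~\ref{tab}. The second-order real part is $\frac12(1-\ell)+\frac14(1-k^2)$, which proves Eq.~(\ref{parabola}).

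At the Fermi surface, $\Sigma_F=\Lambda(1)$. In the frequency derivative, the jump of $G_0$ at $\nu=0$ contributes $-u(0)$, since $\tau=0$ for $\Omega=0$ and $p<1$. The regular part is $-\pi^{-1}\int d\eta\,d\varphi\,u\sinh\bar\zeta\cosh\zeta/\sinh^2\zeta$. The $\varphi$ average of the factor multiplying $u$ in the integrand is $-e^{-2\eta}$. Hence
\begin{align}
\Sigma_\omega&=-u(0)+\int_0^1\frac{u\,d\tau}{(1+\tau)^2},\nonumber\\
\Sigma_k+\Sigma_\omega&=-u(0)+\Lambda'(1).\label{phder}
\end{align}
For $u=(1-\tau)^2$ this gives the last row of Table~\ref{tab}.

Equation~(\ref{defs}) now yields Eqs.~(\ref{Z}) and (\ref{mass}), together with
\begin{equation*}
\frac{\mu}{E_F}=1+\alpha+(1-\ell)\alpha^2+\Big(\frac{\pi^2}{12}+\ell^2-\frac32\Big)\alpha^3 .
\end{equation*}
Equation~(\ref{F0}) follows from Eq.~(\ref{extract}), using $d\alpha/d\ln k_F=\alpha^2$.

Two checks are available. First, Eq.~(\ref{phder}) with $u=1-\tau$ gives $-\ell$ and $-\frac12$, in agreement with the separate particle-particle calculation and with Refs.~\cite{Engelbrecht,CM}. Second, write the energy per particle as $\frac12E_F(1+\alpha+e_2\alpha^2+e_3\alpha^3)$, so that the third-order part of $\Sigma_F$ is $e_3/2+e_2/4$, with $e_2=\frac34-\ell$. Table~\ref{tab} gives a ladder contribution $0.16079$ and a ring contribution $1-2\ell$ to $e_3$. These are the values in Eq.~(5.32) of Ref.~\cite{Beane}.

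\subsection*{Bottom of the band}

At $k=0$, the residue term of Eq.~(\ref{onshell}) has $\tau=ix$ with $x=(1-\sqrt{1-q^2})/q$. We have $\int_0^1qx\,dq=1-\pi/4$ and $\int_0^1qx^2dq=\frac32-2\ell$. For $u=(1-\tau)^2$, also $\Lambda(0)=1-2\ell$. The real parts cancel, and the third-order particle-hole coefficient is $-2i(1-\pi/4)$.

In the particle-particle channel we close the frequency contour to the left. With $\Omega_0=2p^2-1$,
\begin{align}
\Sigma(0,\xi_0+i0)&=2\int_0^{1/4}\!dp^2\,t|_{\Omega_0+i0}\nonumber\\
&\quad+\frac2\pi\int_0^1\!dp^2\!\int_{-\infty}^0\!d\Omega\,\frac{\Imag t|_{\Omega-i0}}{\Omega-\Omega_0-i0}.\label{bottom}
\end{align}
Put $\lambda'=p^2/\lambda$. Then $e^{2L}=\lambda^2(1-\lambda')/(\lambda-1)$ and $\Omega-\Omega_0=1-\lambda-\lambda'$, and the Jacobian has modulus $|\lambda-\lambda'|$. The cut consists of two regions.

Region 1 is the triangle $0<\lambda'<\lambda<1$, where $\Imag L=-\pi/2$. Region 2 is the upper half of the disc $|2\lambda-1|<1$, with $\lambda'=\bar\lambda$. There we write $\lambda/(1-\lambda)=e^{\sigma+i\theta}$, and $L=\ln|\lambda|+i(\theta-\pi/2)$.

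The imaginary parts of the two terms in Eq.~(\ref{bottom}) cancel for $p^2<1/4$. This leaves
\begin{equation*}
\Imag\Sigma=2\int_{1/4}^{1/2}\!dp^2\,\Imag t\big(\ln p+i(2\beta-\tfrac\pi2)\big),
\end{equation*}
where $2p\cos\beta=1$. Integration by parts gives $-(1-\pi/4)$ for $t=L$, and $3+\ell-3\pi/4-\pi\ell/2$ for $t=L^2$. Adding the particle-hole term gives Eq.~(\ref{G0}).

The real part of the first term in Eq.~(\ref{bottom}) is
\begin{equation*}
\Real\int_0^1y\,dy\;t\Big(\frac32\ln\frac{1+y}2-\frac12\ln\frac{1-y}2+\frac{i\pi}2\Big).
\end{equation*}
It equals $\frac34-\frac\ell2$ for $t=L$, and $\frac{\ell^2}2+\frac{9\ell}2-\frac{11}4-\frac{\pi^2}8$ for $t=L^2$.

The reflection $(\lambda,\lambda')\to(1-\lambda',1-\lambda)$ preserves both regions and $\Imag L$, and reverses the sign of $\Omega-\Omega_0$. The principal value therefore vanishes for $t=L$, which independently confirms Eq.~(\ref{parabola}) at $k=0$. For $t=L^2$, the same symmetry lets us replace $2\Real L$ by $\ln|\lambda/(1-\lambda)|$.

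In region 1, integrating over $\lambda'$ and setting $y=|2\lambda-1|$ gives
\begin{equation*}
-\int_0^1\!y\ln\frac{1+y}{1-y}\Big[\frac12+\ln\frac{\sqrt{1-y^2}}{2y}\Big]dy=\frac{\pi^2}8-\frac12 .
\end{equation*}
In region 2, the coordinates $(\sigma,\theta)$ give
\begin{equation*}
\frac1\pi\int_0^{\pi/2}\Big(\frac\pi2-\theta\Big)J'(\theta)\,d\theta=\frac\pi2+\frac12-\ell-\frac{\pi^2}8,
\end{equation*}
where
\begin{align*}
J(\theta)&=\int_{-\infty}^\infty\frac{\sigma\,d\sigma}{\sinh\sigma\,(\cosh\sigma+\cos\theta)}\\
&=\frac{\pi^2(1-\cos\theta)/2-\theta^2}{\sin^2\theta}.
\end{align*}
The three real contributions sum to $\frac{\ell^2}2+\frac{7\ell}2-\frac{11}4+\frac\pi2-\frac{\pi^2}8$. Dividing by $E_F=\frac12$ gives the third-order term of Eq.~(\ref{E0}).

\end{document}
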